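# Provably Fast Construction of Fault-Tolerant Preservers for Directed Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

A fault-tolerant preserver is a sparse subgraph that keeps a connectivity property of a directed graph after any $k$ edge failures. Preservers of near-linear size exist for single-source reachability and for strongly connected components (SCCs). However, for every $k\ge 2$, the known constructions take $\Omega(mn)$ time on a graph with $n$ vertices and $m$ edges. Hoppenworth, Saranurak, and Wang asked whether near-linear time is possible, and noted that this is open even for a single source.

We answer both versions affirmatively. For every fixed $k$, we construct both kinds of preservers with $\tilde O(n)$ edges in $\tilde O(m+n)$ time. Our single-source algorithm (FAST-FTR) is deterministic. It takes an arbitrary spanning tree, removes a set of fence edges that contains one of the failures, and recurses on the remaining skeleton. It can also be run in parallel with $\tilde O(m+n)$ work and $n^{1/2+o(1)}$ span with high probability. We then give a randomized reduction from the SCC version to the single-source version that loses an $O(\log^4 n)$ factor.

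## 1 Introduction

Let $G=(V,E)$ be a directed graph with $n$ vertices and $m$ edges, and let $H$ be a spanning subgraph. We call $H$ a **$k$-reachability preserver** for a source $s$ if, for every set $F$ of at most $k$ edges, $s$ reaches the same vertices in $H-F$ and in $G-F$. We call $H$ a **$k$-SCC preserver** if $H-F$ and $G-F$ have the same SCCs for every such $F$. These subgraphs play the role that sparse certificates play in undirected graphs.

Their sizes are well understood. Baswana, Choudhary, and Roditty [3] showed that $2^kn$ edges suffice for reachability, which is optimal up to a constant factor. Hoppenworth, Saranurak, and Wang [15] showed that $O(k4^kn\log n)$ edges suffice for SCCs.

Constructing them quickly has remained difficult. The algorithm of [3] runs maximum flows for each vertex separately and takes $O(2^kmn)$ time. The algorithm of [15] takes $\mathrm{poly}(2^kn)$ time. The latter paper asks for a near-linear construction and points out that none is known even for a single source.

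**In this paper, we give the first near-linear-time constructions of near-linear-size preservers, for both problems and every fixed $k$.** Table 1 lists the bounds. Throughout, $c_k=k(k+5)/2$.

| Problem | Reference | Failures | Edges | Time |
|---|---|---|---|---|
| Reachability | [14] | 1 | $O(n)$ | $O(m+n)$ |
| | [3] | $k$ | $2^kn$ | $O(2^kmn)$ |
| | **Thm. 4.5** | fixed $k$ | $O(n\log^{c_k}n)$ | $O((m+n)\log^{c_k}n)$ |
| | **Cor. 4.7** | fixed $k$ | $2^kn$ | $O((m+n^2)\log^{c_k}n)$ |
| SCC | [12] | 1 | $O(n)$ | $O(m+n)$ |
| | [15] | $k$ | $O(8^kn\log^{5/2}n)$ | $\mathrm{poly}(2^kn)$ |
| | **Thm. 5.5** | fixed $k$ | $O(n\log^{c_k+4}n)$ | $O((m+n)\log^{c_k+4}n)$ |

*Table 1. Constructions of fault-tolerant preservers.*

Our starting point is the FAST-BCC algorithm of Dong, Wang, Gu, and Sun [10] for undirected biconnectivity. It tags an arbitrary spanning tree using an Euler tour and identifies certain tree edges as *fences*. It then runs connectivity on an implicit *skeleton* that skips them. We carry this approach over to directed graphs and multiple failures.

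A preserver must be built before the failures are known, so we cannot compute one correct fence. Instead, we give polylogarithmically many fences, each defined by a bit test on the tags. For any failure set that affects the tree, one of these fences has two properties. First, it contains a failed edge, so its skeleton has one failure fewer. Second, the fence vertices that remain reachable are covered by prefixes of a few lists that do not depend on the failures. These prefixes serve as the sources in the skeleton. We call the algorithm **FAST-FTR** (Fencing an Arbitrary Spanning Tree for Fault-Tolerant Reachability).

Our near-linear-time constructions exceed the best known sizes by polylogarithmic factors. We do not achieve the optimal size and near-linear time simultaneously. The SCC algorithm is sequential and Monte Carlo. All results in this paper are theoretical.

## 2 Preliminaries

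**Computational Model.** Sequential bounds are for the word RAM, and parallel bounds are in the work-span model. We treat $k\ge1$ as a constant, and $\tilde O(\cdot)$ hides polylogarithmic factors. *With high probability* (whp) means with probability at least $1-n^{-c}$ for any chosen constant $c$.

**Notation.** Parallel edges are allowed. More than $k+1$ copies of an edge never matter, so we assume $1\le m=O(n^2)$. Let $L=\lceil\log_2n\rceil$. For $Q\subseteq V$, let $R_G(Q)$ be the set of vertices reachable from $Q$ in $G$, including $Q$. We identify a spanning subgraph with its edge set.

**Source Lists.** Our recursion needs many ordered sources. A **source list** $\sigma=(\sigma_1,\dots,\sigma_r)$ is a sequence of distinct vertices. A subgraph $H$ is a **$k$-preserver for $(G,\sigma)$** if

$$R_{H-F}(Q)=R_{G-F}(Q)\quad\text{for every prefix $Q$ of $\sigma$ and every $F\subseteq E$ with $|F|\le k$.}$$

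For $\sigma=(s)$, this is a $k$-reachability preserver.

The **rank** of a vertex $v\in R_G(\sigma)$ is the smallest $i$ such that $\sigma_i$ reaches $v$. A forest $T\subseteq G$, directed away from its roots, is **compatible** with $\sigma$ if it spans $R_G(\sigma)$ and each vertex of rank $i$ lies in a tree rooted at $\sigma_i$. The trees may have any shape. Searching from $\sigma_1,\sigma_2,\dots$ in turn, while skipping visited vertices, gives such a forest in $O(m+n)$ time. A compatible forest is a $0$-preserver.

**Heavy Paths and Tags.** Following Sleator and Tarjan [19], each non-leaf vertex of $T$ picks a child with the largest subtree. The edge to that child is **heavy**, and all other tree edges are **light**. The **level** of a tree edge is the number of light edges on the path from the root up to and including that edge.

We number the vertices in preorder, taking the trees by increasing rank and visiting heavy children first. For a level $\ell$, let $e_0,e_1,\dots$ be the edges of level $\ell$, sorted by the preorder numbers of their heads. Let $h_i$ be the head of $e_i$. The level $\ell$ and the **index** $i$ are the tags of $e_i$.

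**Fact 2.1.** *All levels are at most $L$. For each level $\ell$:*

1. *The ranks of $h_0,h_1,\dots$ are nondecreasing.*
2. *Each tree edge above $e_i$ either has level less than $\ell$, or is some $e_j$ with $j<i$.*
3. *Either the tail of $e_i$ is $h_{i-1}$, or all tree edges above $e_i$ have level less than $\ell$.*

*Proof.* Each light edge at least halves the subtree size, which bounds the levels. Items 1 and 2 follow from the preorder, since levels never decrease down a tree. For item 3, suppose some edge above $e_i$ has level $\ell$. Then the edge directly above $e_i$ has level $\ell$, and $e_i$ is heavy. So $h_i$ immediately follows its parent in preorder, and that parent is $h_{i-1}$. ∎

## 3 Existing Constructions

### 3.1 One Failure

For $k=1$, reachability preservers follow from the theory of dominators and divergent spanning trees [14], and SCC preservers can also be built in linear time [12]. The closest predecessor of Section 4 is the algorithm of Baswana, Choudhary, and Roditty [2]. It extends an arbitrary reachability tree to a preserver for one failure in $O(m\log n)$ time using heavy paths. After one failure, the reachable part of a tree path is a prefix together with a suffix. After several failures it can include intervals in the middle, which is the main obstacle we address.

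### 3.2 Multiple Failures

The algorithm of [3] processes the vertices one at a time and uses farthest minimum cuts to keep at most $2^k$ incoming edges at each. Lokshtanov et al. [16] gave a shorter existence proof using important separators. Both arguments work on a graph that changes after every step.

For SCCs, Chakraborty and Choudhary [6] obtained $\tilde O(k2^kn^{2-1/k})$ edges. The near-optimal bound of [15] uses a directed expander hierarchy. Fault-tolerant *oracles*, which need not be subgraphs, form a related line of work [1, 4, 9]. Among these, [4] combines heavy paths with binary splitting, as we do, but it stores $O(2^kn^2)$ words.

### 3.3 Local Cut Algorithms

Chechik et al. [7] and Forster et al. [11] find small directed cuts locally by reversing paths. Georgiadis et al. [13] combine such searches with random sampling. Section 5 uses these ideas together with the branching rule for important separators [8, 17]. We need a local search that encloses a *given, unknown* set, so we give a complete proof of that variant.

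## 4 The FAST-FTR Algorithm

Suppose we delete a set $X$ of tree edges that contains a failure. Only $k-1$ failures remain in $G-X$. A surviving path in $G$ splits at the edges of $X$ into paths of $G-X$, and each new piece starts at a reachable head of $X$. It therefore suffices to preserve reachability from those heads.

We cannot treat the heads as separate sources, since that would preserve all-pairs reachability and could need $\Omega(n^2)$ edges. Our solution is to choose $X$ so that each reachable head lies in a fully reachable prefix of one of $L+1$ fixed lists.

### 4.1 Algorithmic Details

Algorithm 1 has four steps.

**Spanning** (Line 1). We compute any forest $T$ compatible with $\sigma$ and keep all its edges.

**Tagging** (Line 3). We compute the level and index of every tree edge.

**Fencing** (Line 5). For a level $\ell$ and a set $D\subseteq\{0,\dots,L-1\}$ of bit positions, the **fence** is

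$$X(\ell,D)=\{e_i:\text{ the binary expansion of $i$ has a 0 at every position in }D\}.$$

The corresponding **skeleton** is $G-X(\ell,D)$.

**Recursing** (Lines 6–7). For $0\le d\le L$, we divide the indices of level $\ell$ into **blocks** with equal $\lfloor i/2^d\rfloor$. The list $\tau(\ell,d)$ contains the heads $h_i$, with the blocks in increasing order and the indices *within each block in decreasing order*. For example, with eight edges,

$$\tau(\ell,0)=(h_0,h_1,\dots,h_7),\qquad \tau(\ell,2)=(h_3,h_2,h_1,h_0,\;h_7,h_6,h_5,h_4).$$

We recurse on each skeleton with each of these lists, and also with $\sigma$.

```
Algorithm 1: FTR(G, σ, k)
1  T ← any forest of G compatible with σ;  H ← T
2  if k = 0 then return H
3  compute the level and index of every edge of T
4  for each level ℓ and each D ⊆ {0,…,L−1} with |D| ≤ k
5      G' ← G − X(ℓ, D)
6      for each π ∈ {σ, τ(ℓ,0), …, τ(ℓ,L)}
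7          H ← H ∪ FTR(G', π, k−1)
8  return H
```

### 4.2 Correctness for the FAST-FTR Algorithm

**Theorem 4.1.** *Algorithm 1 returns a $k$-preserver for $(G,\sigma)$.*

We use induction on $k$. The case $k=0$ holds because $T$ is compatible with $\sigma$. Let $k\ge1$, and let $H$ be the output. Fix a prefix $Q=(\sigma_1,\dots,\sigma_p)$ and a set $F$ with $|F|\le k$. Define

$$A=R_{H-F}(Q).$$

We must show that $R_{G-F}(Q)\subseteq A$. We stress that $A$ is defined in the output $H$, which contains $T$.

Call a tree edge **active** if its endpoints have rank at most $p$. If $F$ has no active tree edge, then $T-F$ already connects $Q$ to all of $R_G(Q)$, and we are done. Otherwise, let $\ell$ be the smallest level of an active tree edge in $F$. By Fact 2.1(1), the active edges of level $\ell$ are $e_0,\dots,e_{t-1}$ for some $t\le n-1<2^L$. Let $b<t$ be the smallest index with $e_b\in F$.

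We first describe how $A$ meets this level.

**Lemma 4.2.** *If $i<b$, then $h_i\in A$.*

*Proof.* The tree path to $h_i$ starts in $Q$ and consists of active edges. By Fact 2.1(2), each of them has level less than $\ell$, or has level $\ell$ and index at most $i$. By the choice of $\ell$ and $b$, none is in $F$. ∎

**Lemma 4.3.** *If $0<i<t$, $h_{i-1}\in A$, and $e_i\notin F$, then $h_i\in A$.*

*Proof.* By Fact 2.1(3), the tail of $e_i$ is either $h_{i-1}$, or is reached from $Q$ by active tree edges of level less than $\ell$. In both cases it is in $A$. Since $e_i\in H-F$, so is $h_i$. ∎

We now choose the fence. For $b<j<2^L$, let $\mathrm{top}(j)$ be the most significant bit position in which $j$ and $b$ differ. At this position, $j$ has a 1 and $b$ has a 0. Define

$$B=\{j: b<j<t,\ e_j\in F\}\cup\{t\},\qquad D=\{\mathrm{top}(j):j\in B\},\qquad X=X(\ell,D).$$

We have $|D|\le|B|\le k$, so Algorithm 1 tries this fence. Moreover, $e_b\in X$, and hence $|F\setminus X|\le k-1$.

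**Lemma 4.4.** *Let $e_i\in X\setminus F$ with $i<t$ and $h_i\in A$. Then for some $d$, the prefix of $\tau(\ell,d)$ ending at $h_i$ is contained in $A$.*

*Proof.* Since $e_b\in F$, we have $i\ne b$. There are two cases.

Case 1: $i<b$. The prefix of $\tau(\ell,0)$ ending at $h_i$ is $h_0,\dots,h_i$. It lies in $A$ by Lemma 4.2.

Case 2: $i>b$. Let $c=\mathrm{top}(i)$ and $d=c+1$. The index $i$ has a 1 at position $c$ and $e_i\in X$, so $c\notin D$. Let

$$I=\{j\ge i:\lfloor j/2^d\rfloor=\lfloor b/2^d\rfloor\}.$$

This is an interval of integers starting at $i$. Each $j\in I$ agrees with $b$ above position $c$ and has a 1 at position $c$, so $\mathrm{top}(j)=c$. Therefore $I\cap B=\emptyset$.

Since $t\in B$ and $t>i$, all of $I$ lies below $t$. It follows that $e_j\notin F$ for all $j\in I$. Starting from $h_i\in A$, Lemma 4.3 gives $h_j\in A$ for all $j\in I$.

The prefix of $\tau(\ell,d)$ ending at $h_i$ consists of these vertices and the heads in earlier blocks. The earlier blocks precede the block of $b$, so their heads are in $A$ by Lemma 4.2. ∎

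*Proof of Theorem 4.1.* Assume that a path in $G-F$ starts in $Q$ and leaves $A$. Truncate it at its first vertex $v\notin A$, and call the result $P$. The last edge of $P$ is not a tree edge, since otherwise $v\in A$.

We claim that for one of the lists $\pi$ on Line 6, some prefix $Q'\subseteq A$ of $\pi$ reaches $v$ in $G-X-F$. If $P$ avoids $X$, take $\pi=\sigma$ and $Q'=Q$. Otherwise, let $e_i$ be the last edge of $X$ on $P$. It is not in $F$, and it is active because $Q$ reaches it. Its head precedes $v$ on $P$, so $h_i\in A$. Lemma 4.4 gives a prefix $Q'\subseteq A$ containing $h_i$, and the rest of $P$ connects $h_i$ to $v$ in $G-X-F$.

Let $H'\subseteq H$ be the output of $\mathrm{FTR}(G-X,\pi,k-1)$. At most $k-1$ edges of $F$ lie in $G-X$. By induction, $H'-F$ has a path from $Q'$ to $v$. Since $Q'\subseteq A$, we get $v\in A$, a contradiction. ∎

### 4.3 Cost Bounds for the FAST-FTR Algorithm

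**Theorem 4.5.** *Algorithm 1 deterministically computes a $k$-preserver with $O(n\log^{c_k}n)$ edges in $O((m+n)\log^{c_k}n)$ time. Apart from the input and the output, it uses $O(n)$ words.*

*Proof.* A call with parameter $j\ge1$ tries at most $L+1$ levels, $(L+1)^j$ sets $D$, and $L+2$ lists. It thus makes at most $(L+2)^{j+2}$ recursive calls. Since $\sum_{j=1}^k(j+2)=c_k$, there are $O(\log^{c_k}n)$ calls in total.

Each call outputs at most $n-1$ edges. Building its source list, forest, and tags takes $O(m+n)$ time.

As in [10], the skeletons are never stored. Each call on the recursion stack stores the parent edge of every vertex and its tags. To test whether an input edge $(u,v)$ is present, we check the parent edge of $v$ against the current fence in each of these $O(k)$ calls. This takes constant time per edge and $O(n)$ words in total. ∎

The algorithm never relies on the shape of $T$, which makes it parallelizable. We use the following result of Cao and Fineman [5] and Rozhoň et al. [18]. In a directed graph with polynomially bounded nonnegative integer weights, exact single-source distances can be computed in $\tilde O(m+n)$ work and $n^{1/2+o(1)}$ span whp.

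**Corollary 4.6.** *A $k$-preserver with $O(n\log^{c_k}n)$ edges can be computed in $\tilde O(m+n)$ work and $n^{1/2+o(1)}$ span whp.*

*Proof.* Give every edge weight 1, and add a new source with an edge of weight $in$ to each $\sigma_i$. The distance of a vertex of rank $i$ then lies in $[in,(i+1)n)$. Choosing one tight incoming edge per reachable vertex, and dropping the new source, gives a compatible forest.

The Euler tour technique [20] and sorting give the tags and lists in $\tilde O(n)$ work and polylogarithmic span. The recursive calls on Line 7 are independent, and the recursion has depth $k$. ∎

**Corollary 4.7.** *A $k$-reachability preserver with at most $2^kn$ edges can be computed deterministically in $O((m+n^2)\log^{c_k}n)$ time.*

*Proof.* A preserver of a preserver of $G$ is a preserver of $G$. Apply the $O(2^kmn)$-time algorithm of [3] to the output of Algorithm 1. ∎

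## 5 Preserving Strongly Connected Components

Let $C$ be an SCC of $G-F$. If we know a vertex $x\in C$ and a set $Y\supseteq C$, then two calls to FAST-FTR on $G[Y]$ preserve $C$: one from $x$, and one from $x$ in the reverse graph. We will find such pairs $(x,Y)$ for all $F$ and $C$ at once, with near-linear total size.

The algorithm keeps a **current graph** $\Gamma\subseteq G$, from which it gradually deletes edges. Let $\rho(Z)$ be the number of edges of $\Gamma$ entering $Z$.

To bound time and size together, we give each vertex the fixed **weight** $\mu(v)=\deg_G(v)+\lceil m/n\rceil$, where $\deg_G$ counts both incoming and outgoing edges. Let $W=\mu(V)$. Then $W=O(m+n)$ and $W/\lceil m/n\rceil\le3n$.

A set $Z\ni w$ is **$w$-connected** if all its vertices reach $w$ in $\Gamma[Z]$. For any $Z\ni w$, let $Z_w$ be the set of vertices that reach $w$ in $\Gamma[Z]$. This set is $w$-connected, and every edge entering $Z_w$ also enters $Z$.

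### 5.1 Enclosing a Small Cut

**Lemma 5.1.** *Let $\eta=1/(20k)$. There is a randomized procedure $\mathrm{Enclose}(w,\nu)$, for $\nu\ge1$, that runs in $O(\nu)$ time and either aborts or returns a set $Y$ with $\rho(Y)\le k$ and $\mu(Y)\le2\nu$. For each $w$-connected $Z$ with $\rho(Z)\le k$ and $\mu(Z)\le\nu$, with probability at least a positive constant depending only on $k$, it returns*

$$Y\supseteq Z\quad\text{with}\quad\mu(Y\setminus Z)\le\eta\nu.$$

*Proof.* Let $q=(k+1)^2$ and $\beta=2q/\eta$. Each vertex $v$ is independently a **stop** with probability $\beta\mu(v)/(\nu+\beta\mu(v))$. We make this choice when $v$ is first examined.

The procedure keeps a set $Y$ and a set of frozen vertices, both initially empty. It also keeps a graph $\Gamma^*$, obtained from $\Gamma$ by reversing paths. A **candidate** is an unfrozen vertex outside $Y$ that is $w$ or has an edge of $\Gamma$ into $Y$. While a candidate $a$ exists, we search backward from $a$ in $\Gamma^*-Y$, halting at the first stop.

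- If the search meets no stop, we add all visited vertices to $Y$.
- Otherwise the search is a **hit**. We flip a fair coin, and either freeze $a$ or reverse in $\Gamma^*$ the path found from the stop to $a$.

When no candidate remains, we return $Y$. We abort as soon as there are more than $k$ reversals or more than $q$ hits, or the examined non-stops weigh more than $2\nu$.

*Guarantees for every run.* The set $Y$ never contains a stop, and no edge of $\Gamma^*$ enters it. Indeed, a search with no hit adds all remaining predecessors, and reversed paths avoid $Y$. Reversing one path changes the number of edges entering any set by at most one. Hence, after $r$ reversals,

$$\rho(Y)\le r.\tag{1}$$

A returned set thus has $\rho(Y)\le k$, and it has weight at most $2\nu$ by the abort rule. We scan only the edges of non-stops, and we test the weight limit before scanning. Each hit therefore costs $O(\nu)$ time. The other searches cost $O(\nu)$ in total, since their vertices join $Y$. All marks are undone at the end.

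*The guided run.* Fix $Z$ and condition on the event that $Z$ has no stop. This event has probability

$$\prod_{v\in Z}\bigl(1+\beta\mu(v)/\nu\bigr)^{-1}\ge e^{-\beta}.$$

Consider the *guided* run, which ignores the abort rules and, at each hit, reverses if $a\in Z$ and freezes otherwise.

Every reversed path starts outside $Z$ and ends in $Z$. Reversing it decreases the number of edges of $\Gamma^*$ entering $Z$ by one. So there are at most $k$ reversals, and they divide the run into at most $k+1$ periods in which $\Gamma^*$ is fixed.

A vertex frozen during a period is reachable from a stop in $\Gamma^*$, so it stays outside $Y$ for the rest of that period. It is not $w$, so it has an edge of $\Gamma$ into $Y$. By (1), at most $k$ vertices are frozen per period. There are thus at most $k+k(k+1)\le q$ hits.

No vertex of $Z$ is ever frozen. At termination, $Y$ therefore contains $w$ and every vertex of $Z$ that has an edge into $Y$. Since $Z$ is $w$-connected, $Z\subseteq Y$.

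*Weight of the guided run.* Let $N$ be the total weight of the examined non-stops outside $Z$. When a vertex $v\notin Z$ is first examined, its expected contribution to $N$, given the history, is

$$\frac{\mu(v)\,\nu}{\nu+\beta\mu(v)}=\frac{\nu}{\beta}\Pr[v\text{ is a stop}].$$

At most $q$ stops are examined, so $\mathbb E[N]\le q\nu/\beta=\eta\nu/2$. By Markov's inequality, $N\le\eta\nu$ with probability at least $1/2$. In that case the guided run violates no abort rule, and $\mu(Y\setminus Z)\le\eta\nu$.

The fair coins agree with the guided run with probability at least $2^{-q}$. The success probability is therefore at least $e^{-\beta}2^{-q-1}$. ∎

### 5.2 Algorithmic Details

Algorithm 2 works in **stages**, each with a scale $\nu$ and $k$ **rounds**. It uses three subroutines.

**Regions$(x)$.** Run $\mathrm{Enclose}(x,2\nu)$ independently $\Theta(\log n)$ times in $\Gamma$, and as many times in the reverse of $\Gamma$. Return the resulting sets that contain $x$. The **boundary** of a returned set consists of its entering edges if it was found in $\Gamma$, and its leaving edges otherwise. Each boundary has at most $k$ edges.

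**Protect$(x)$.** For each $Y$ returned by a new call to Regions$(x)$, run FAST-FTR with source $x$ on $\Gamma[Y]$ and on its reverse. Add the selected edges to $H$ in their original directions.

**Clean.** Delete all edges of $\Gamma$ that join different SCCs of $\Gamma$.

```
Algorithm 2: the k-SCC preserver
1  Γ ← G;  H ← ∅;  ν ← W;  Clean
2  while ν ≥ 1                                              // a stage
3      repeat k times                                       // a round
4          draw Θ((W/ν) log n) vertices independently,
             each equal to v with probability μ(v)/W
5          M ← union of the boundaries in Regions(w), over all drawn w
6          Protect(x) for each drawn vertex x and each endpoint x of M
7          Γ ← Γ − M;  Clean
8      ν ← 2ν/3
9  return H
```

### 5.3 Correctness

**Theorem 5.2.** *Algorithm 2 returns a $k$-SCC preserver whp.*

Fix $F$ with $|F|\le k$ and an SCC $C$ of $G-F$. We say that $C$ is **saved** if its vertices are mutually reachable in $H-F$. We say that it is **intact** if $\Gamma[C]=G[C]$. Clean keeps $C$ intact, because $G[C]$ is strongly connected.

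A **witness** is a set $Z\supseteq C$ that has at most $k$ entering edges or at most $k$ leaving edges in $\Gamma$. It remains a witness when edges are deleted. We show that the witnesses become lighter until $C$ is saved.

**Lemma 5.3.** *Suppose $C$ is intact and has a witness $Z$ with $\mu(Z)\le2\nu$. Then Protect$(x)$, for any $x\in C$, saves $C$ whp.*

*Proof.* By symmetry, assume $\rho(Z)\le k$. The set $Z_x$ contains $C$ and satisfies the conditions of Lemma 5.1 at scale $2\nu$. So whp some region $Y$ contains $C$. In $\Gamma[Y]-F$, the vertex $x$ reaches all of $C$ and is reached from all of $C$. By Theorem 4.1, the same holds in $H-F$. ∎

**Lemma 5.4.** *Suppose that at the start of a stage, $C$ is intact and has a witness $Z$ with $\mu(Z)\le\nu$. Then whp, at the end of the stage, either $C$ is saved, or it is intact and has a witness of weight at most $2\nu/3$.*

*Proof.* By symmetry, assume $\rho(Z)\le k$. We will update $Z$ once per round, increasing its weight by at most $\nu/(10k)$ each time. Thus $\mu(Z)\le1.1\nu$ throughout, and Lemma 5.3 applies in every round that starts with $C$ intact.

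If $\mu(C)\ge\nu/5$, then whp the first round draws a vertex of $C$, and $C$ is saved. If some $M$ contains an edge of $G[C]$, then Line 6 saves $C$ whp before the first such edge is deleted. We may therefore assume that $\mu(C)<\nu/5$ and that $C$ stays intact.

Consider the start of a round. Let $K$ be the SCC of $\Gamma$ containing $C$, and replace $Z$ by $Z\cap K$. No edge enters $K$ after Clean, so $\rho(Z)$ does not increase. If $\mu(Z)\le2\nu/3$ or $\rho(Z)=0$, we keep this $Z$ for the rest of the stage.

Otherwise, whp the round draws some $w\in Z$. Since $\rho(Z)>0$, we have $Z\ne K$. So $Z_w$ is a nonempty proper subset of the strongly connected set $K$, and $\rho(Z_w)\ge1$. By Lemma 5.1, whp Regions$(w)$ finds a set $Y\supseteq Z_w$ in $\Gamma$ with

$$\mu(Y\setminus Z_w)\le2\eta\nu=\nu/(10k).$$

We replace $Z$ by $Z\cup Y$. Line 7 deletes every edge entering $Y$. Any remaining edge that enters $Z\cup Y$ entered the old $Z$ at a vertex outside $Z_w$. There are at most $\rho(Z)-\rho(Z_w)$ such edges, so $\rho(Z)$ decreases by at least one.

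After $k$ rounds, either $\mu(Z)\le2\nu/3$ and we are done, or $\rho(Z)=0$. In the latter case, the SCC $K$ of the final $\Gamma$ that contains $C$ lies inside $Z$, so $\mu(K)\le1.1\nu$.

Let $Z^-$ be the set of vertices that reach $C$ in $\Gamma-F$, and let $Z^+$ be the set of vertices that $C$ reaches in $\Gamma-F$. After Clean, both lie in $K$. Their intersection is $C$, since $C$ is an SCC of $G-F$. Hence

$$\mu(Z^-)+\mu(Z^+)\le\mu(K)+\mu(C)\le1.3\nu.$$

Only edges of $F$ enter $Z^-$ or leave $Z^+$, so both sets are witnesses. The lighter one weighs at most $0.65\nu\le2\nu/3$. ∎

*Proof of Theorem 5.2.* Initially $C$ is intact and $V$ is a witness of weight $W$. Apply Lemma 5.4 to each of the $O(\log n)$ stages. At the end $\nu<1$, and no witness can be that light. So $C$ is saved whp.

There are at most $n(m+1)^k=n^{O(k)}$ pairs $(F,C)$. With sufficiently large constants in the repetition counts, a union bound shows that all of them are saved whp. Since $H\subseteq G$, the graphs $H-F$ and $G-F$ then have the same SCCs for every $F$. ∎

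### 5.4 Cost Bounds

**Theorem 5.5.** *Algorithm 2 runs in $O((m+n)\log^{c_k+4}n)$ time and returns $O(n\log^{c_k+4}n)$ edges, which form a $k$-SCC preserver whp.*

*Proof.* A round draws $O((W/\nu)\log n)$ vertices. Each contributes $O(\log n)$ edges to $M$. Each call to Protect processes $O(\log n)$ regions of weight at most $4\nu$. Over all $O(\log n)$ rounds, the regions have total weight $O(W\log^4n)$, and the calls to Enclose take $O(W\log^4n)$ time. Sampling and Clean cost no more.

A region $Y$ induces at most $\mu(Y)$ edges and has at most $\mu(Y)/\lceil m/n\rceil$ vertices. The bounds follow by applying Theorem 4.5 to each region, using $W=O(m+n)$ and $W/\lceil m/n\rceil\le3n$. ∎

**Vertex Failures.** All bounds also hold, up to constant factors, for any $k$ failed vertices and edges. We use the standard splitting of each vertex $v$ into an edge $(v^-,v^+)$, and replace each edge $(u,v)$ by $(u^+,v^-)$. Failing $v$ corresponds to failing $(v^-,v^+)$. For surviving vertices $u$ and $v$, the vertex $u$ reaches $v$ exactly when $u^-$ reaches $v^-$. We keep the original edges whose images lie in the preserver of the split graph.

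## 6 Conclusion

We showed that for every fixed $k$, reachability and SCC preservers with $\tilde O(n)$ edges can be constructed in $\tilde O(m+n)$ time. The main step fences an arbitrary spanning tree so that one failure disappears and the reachable fence vertices become prefixes of fixed lists. It remains open to obtain $O(2^kn)$ edges for reachability in near-linear time, and to reduce the exponent $c_k$ from quadratic to linear in $k$.
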